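# Solving the Nonlinear Vlasov Equation on a Quantum Computer at Any Collision Frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum algorithm is constructed for the nonlinear electrostatic Vlasov equation with a Krook collision operator, in up to (3+3) dimensions and with the exact Coulomb or Debye-screened force. It applies at every positive collision frequency and to bounded initial distributions that need not be smooth or close to equilibrium. In three dimensions the electric field is assumed to stay bounded; in one and two this is proved. The field and the moments of the continuum solution are estimated to additive error $\varepsilon$ with $\varepsilon^{-1-o(1)}$ gates, uniformly in the simulation time. The exponent is shown to be optimal, and every classical algorithm is shown to need $\Omega(\varepsilon^{-2})$ queries on the same class of inputs. The condition that ties collision frequency to amplitude and resolution in Carleman-based algorithms is thereby removed.

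## 1 Introduction

Kinetic plasma models are expensive to simulate because they evolve a function of up to six variables that develops fine filaments. This makes them natural targets for quantum computation. The main obstacle is their nonlinearity.

Vaszary, Datta, Goffrey and Appelbe [1] addressed it by applying Carleman linearization [2, 3] to the (1+1)-dimensional Vlasov–Krook system. Their convergence criterion requires a collision frequency $\nu\gtrsim N_v^{3/2}$, where $N_v$ is the number of velocity grid points. Even then, their complexity bound is polynomially larger than the classical one.

Two later works expand about the Maxwellian and use the Lyapunov criterion of Ref. [4]. Christensen, Goffrey and Datta [5] reach physical collision frequencies for small perturbations, but find that their requirement grows with resolution for a large class of bases. Berntson, Jennings, Lostaglio and Parker [6] give an end-to-end algorithm for a screened plasma in (3+3) dimensions, truncated at Fourier and Hermite cutoffs $N_F$ and $N_H$. For a fixed plasma, each of these three criteria eventually fails as the resolution is increased.

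| | Convergence condition | Cost | Output |
|---|---|---|---|
| Ref. [1] | $\nu\gtrsim N_v^{3/2}$ | $\tilde O(T^{9/2}\varepsilon^{-7/2}\,\mathrm{poly}(T/\varepsilon))$ | state at time $T$ |
| Ref. [5], analytic bound | $\nu-\frac12\gtrsim$ amplitude $\times\sqrt{N_H}$ | $\tilde O(N_F\sqrt{N_H})$ | history state of the truncated system |
| Ref. [6] | $\nu\gtrsim$ amplitude $\times\sqrt{N_FN_H}$ | $\tilde O(N_F\sqrt{N_H}/\varepsilon)$ | averaged kinetic energy of the truncated system |
| This paper | $\nu>0$ and a bounded field | $\varepsilon^{-1-o(1)}$ | continuum field and moments; state at time $T$ for Lipschitz data |

In this paper we work along characteristics and use neither a grid nor a linear embedding. We reach two conclusions.

First, no relation between collision frequency, amplitude and resolution is needed. The cost $\varepsilon^{-1-o(1)}$ includes all discretization errors and does not grow with $T$. For comparison, the bound of Ref. [6] becomes $\tilde O(\varepsilon^{-3/2})$ in the example there that accounts for truncation error.

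Second, the speedup holds against all classical algorithms, whereas earlier comparisons were made with particular solvers. On bounded data no quantum algorithm has a better exponent.

The construction builds on multilevel Monte Carlo [7] and on its recursive form, the multilevel Picard method [8]. The latter has been applied to mean-field equations with Lipschitz interactions [9], and a multilevel particle scheme was tested on plasmas in Ref. [10]. Quantum mean estimation has been combined with multilevel sums [11] and applied recursively to ordinary differential equations [12] and nested expectations [13]. The closest quantum result is that of Sun, Wang and Blanchet [14], who obtain cost $\tilde O(1/\varepsilon)$ for Lipschitz expectations nested to a fixed depth.

Those results do not cover the present problem. Neither the force nor the initial distribution is Lipschitz, and the relevant times grow like $\log(1/\varepsilon)$. We treat the first difficulty with an exact sampling identity for close encounters, based on volume preservation. We treat the second by summing the linear plasma response inside the recursion.

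Section 2 presents the model, and Section 3 states the result and sets up the algorithm. Section 4 maps the Vlasov equation onto it. Sections 5 and 6 analyze errors and complexity, and Sections 7 and 8 discuss limitations and prospects. The longer derivations are in Appendices A–D.

## 2 The Vlasov equation

### 2.1 The model

Let $d\in\{1,2,3\}$. Positions $x$ lie on a torus of side $x_{\max}$, velocities are $v\in\mathbb R^d$, and $z=(x,v)$. In plasma units,

$$\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\nu(M-f),\qquad E=-\nabla(\kappa^2-\Delta)^{-1}(\rho-1)=K*\rho .\tag{1}$$

Here $\rho=\int f\,dv$ has mean one, $M=(2\pi)^{-d/2}e^{-v^2/2}$, and $\nu>0$ is constant. The sign of the charge is absorbed in $E$. Gauss's law is the case $\kappa=0$, and the model of Ref. [6] has $\kappa>0$.

We write $|\cdot|$ for the maximum norm of a vector and $|\cdot|_2$ for its Euclidean norm. Let $w(v)$ be the probability density proportional to $(1+|v|)^{-d-3}$. The only size or regularity condition on the initial data is

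$$0\le f_0(x,v)\le A\,w(v)\tag{2}$$

for some constant $A$, which may be large.

The kernel $K$ is odd and satisfies $|K|\le C|x|^{1-d}$ and $|\nabla K|\le C|x|^{-d}$ for $x\ne0$. A piecewise linear partition of unity in $|x|$ gives $K=\sum_rK_r$ over the scales $r=x_{\max}/2,\ x_{\max}/4,\dots$, with

$$K_r(x)=0\ \text{ for }|x|>r,\qquad |K_r|\le Cr^{1-d},\qquad \mathrm{Lip}(K_r)\le Cr^{-d}.\tag{3}$$

We consider solutions whose density is bounded on finite time intervals. Their field is log-Lipschitz, so $\dot X=V$, $\dot V=E(t,X)$ defines a volume-preserving flow $Z_{t,s}=(X_{t,s},V_{t,s})$ from time $s$ to time $t$. Equation (1) is understood along this flow:

$$f(t,z)=e^{-\nu t}f_0(Z_{0,t}z)+\nu\int_0^te^{-\nu(t-s)}M(V_{s,t}z)\,ds.\tag{4}$$

We assume

$$\sup_{t,x}|E(t,x)|\le E_{\max}<\infty.\tag{5}$$

Appendix A proves (5) for all data satisfying (2) when $d\le2$, and for data of small free energy when $d=3$. From now on, $C$ and all implied constants depend only on $d,x_{\max},\kappa,\nu,A$ and $E_{\max}$.

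### 2.2 Relaxation bounds

Put $\gamma=\nu/8$. Appendix A shows that there is a constant $B\ge1$ such that

$$|f-M|\le Be^{-\gamma t}w(v),\qquad |E|\le Be^{-\gamma t},\tag{6}$$

$$|E(t,x)-E(t,x')|\le Be^{-\gamma t}\,r\,(1+\log_+r^{-1})\quad\text{if }|x-x'|\le r.\tag{7}$$

In particular, the velocity along any characteristic changes by at most $C$ over all time. Hence $w$ changes along it by at most a constant factor.

### 2.3 Integral equations

Let $Z^0_{t,s}z=(x+(t-s)v,\,v)$ denote free streaming. Then

$$Z_{t,s}z-Z^0_{t,s}z=\int_s^t\big((t-s')E,\ E\big)(s',X_{s',s}z)\,ds'.\tag{8}$$

For a function $g$ on phase space define

$$\mathcal P_{t,s}[g](x)=\int K(x-X_{t,s}z)\,g(z)\,dz,$$

and define $\mathcal P^0$ in the same way using $Z^0$.

Along characteristics, $f-M$ has derivative $-\nu(f-M)-g_t$, where $g_t(z)=E(t,x)\cdot\nabla M(v)$. This is the decomposition behind $\delta f$ particle methods [18]. Volume preservation and $\int K=0$ give

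$$E(t)=e^{-\nu t}\mathcal P_{t,0}[f_0-M]-\int_0^te^{-\nu(t-s)}\mathcal P_{t,s}[g_s]\,ds.\tag{9}$$

The algorithm solves the closed system (8)–(9).

## 3 The quantum algorithm

### 3.1 Problem statement and oracle access model

Write $L=\log(1/\varepsilon)$. We may assume that $L$ exceeds any given constant, by decreasing $\varepsilon$.

Fix a word length $q\ge C_0L$, with $C_0$ sufficiently large. The input oracle takes the address of a phase-space cell of side $2^{-q}$, with positions measured in units of $x_{\max}$. It returns the mean of $f_0$ on that cell to within $\varepsilon^{100}$, and it can be queried in superposition. For Hölder continuous data this is a function evaluation. For data that are constant on the cells it is a table entry.

We wish to estimate $E(T,x)$ at a given point, or a moment

$$\langle\varphi\rangle_T=\int\varphi(z)f(T,z)\,dz,\qquad |\varphi|+|\nabla\varphi|\le C(1+|v|)^2,\tag{10}$$

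or the average of (10) over $[0,T]$. The function $\varphi$ is assumed computable with $\mathrm{poly}(q)$ gates. Examples are the kinetic energy and Fourier modes of the density and current.

### 3.2 Main result

**Theorem.** *Assume (2), (5) and $\nu>0$. For every $T\ge0$, each of these outputs can be estimated to additive error $\varepsilon$, with probability at least $2/3$, using*

$$\frac1\varepsilon\,\exp\!\big(CL^{9/10}\log^2L\big)\,\mathrm{poly}(q)\tag{11}$$

*queries and one- and two-qubit gates. The constant $C$ is independent of $T$.*

For $q=O(L)$, the bound (11) is $\varepsilon^{-1-o(1)}$. No quantum random-access memory is used. The proof occupies the rest of this section and Sections 4–6.2.

### 3.3 Mean estimation

The proof uses one quantum primitive, amplitude estimation [19, 20]. Suppose a unitary circuit has an output register whose measurement gives a random variable $Y\in[-S,S]$. Then $\mathbb EY$ can be estimated to error $e$, with failure probability $\delta$, using

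$$O\big((1+S/e)\log(1/\delta)\big)\tag{12}$$

applications of the circuit, its inverse and reflections on its work space. Vectors are treated component by component.

All measurements are deferred, so the estimator is again such a circuit and can be called by another one. Every call receives fresh work qubits. Calls therefore behave as independent classical random variables, given their arguments.

### 3.4 Time windows

By (6), the Maxwellian gives every instantaneous output to error $O(\varepsilon^2)$ after $T_*=2L/\gamma$. It suffices to treat $[0,T_*]$. Choose

$$\tau=L^{-9/10},\quad \theta=L^{-2/5},\quad \eta=L^{-1/10}\log L,\quad p=1+\eta,\quad \Gamma=L^{50}.\tag{13}$$

Let $m=O(L^{9/10}\log L)$ be the least integer with $Be^{-\gamma m\tau}\le L^{-16}$. Set $t_j=j\tau$ for $j\le m$ and $t_{m+1}=T_*$. The windows $I_j=[t_{j-1},t_j]$ have lengths $\tau_j$. There are $m$ short windows followed by one long window.

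In window $j$ put

$$b=Be^{-\gamma t_{j-1}},\qquad a_l=2^{-l}\,\tau_j^2b/\theta,\qquad \|z\|_j=\max(|x|,\tau_j|v|).$$

Such unequal weighting of position and velocity is familiar from stability estimates for Vlasov–Poisson [15, 16]. In the short windows $a_0=L^{-7/5}b$. In the long window $a_0\le L^{-13}$. In all windows,

$$b\ge L^{-16}/2,\qquad La_0\le C\theta,\qquad 16a_0\le\tau_j.\tag{14}$$

For $s,t\in I_j$, in either order, and $r\ge\varepsilon^4$,

$$\|z-z'\|_j\le r\quad\Longrightarrow\quad\|Z_{t,s}z-Z_{t,s}z'\|_j\le3r.\tag{15}$$

Indeed, free streaming contributes at most $2r$. While the separation is at most $3r$, Eqs. (7)–(8) bound the contribution of the field by $CL\tau_j^2b\,r\le C\theta^2r<r$. Continuity proves (15).

For $s,t$ in an earlier window, (15) holds in the same norm $\|\cdot\|_j$ with $3$ replaced by $3\tau_j/\tau\le L^2$.

We prove the following by induction on $j$, for a fixed $Q=\mathrm{poly}(q)$.

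**Claim $j$.** *For $\varepsilon^2\Gamma^j\le a\le1$, a circuit with at most $Q\Gamma^ja^{-p}$ gates and queries computes $E(t,x)$ and $Z_{t,s}z-Z^0_{t,s}z$ to error $a$, with probability at least $2/3$, for any inputs $x$, $z$ and $s,t\in I_j$.*

### 3.5 Multilevel estimators

Fix $j$ and consider levels $l\ge0$ with $2^{-l}\ge\varepsilon^3$. An *ideal level-$l$ subroutine* is any randomized procedure whose errors always obey the following bounds.

| Window | Field error | Flow error |
|---|---|---|
| $I_j$ | $b\,2^{-l}$ | $a_l$ in the norm $\Vert\cdot\Vert_j$ |
| $I_{j-i}$, $i\ge1$ | $L^{-24i}2^{-l}$ | $L^{-24i}2^{-l}$ |

The errors in the second row are at most $\theta b2^{-l}$ for the field and $a_lL^{-6i}$ in $\|\cdot\|_j$ for the flow. At level zero, the subroutine for $I_j$ returns zero field and free streaming. Field values are always clipped to the range (6).

A *multilevel estimator* of a quantity $U$, with width $W$ and size $S$, is a sequence of samplers $Y_l$ such that, for every choice of ideal subroutines,

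$$|Y_0|\le S,\qquad |Y_l|\le W2^{-l}\ \ (l\ge1),\qquad \Big|U-\sum_{l=0}^n\mathbb EY_l\Big|\le W2^{-n}.\tag{16}$$

The sampler $Y_l$ may use $\mathrm{poly}(q)$ arithmetic, $O(1)$ input queries, and $O(1)$ calls per window at levels $l$ and $l-1$.

Two rules follow directly from this definition.

1. Widths and sizes add under sums. For a weighted average, one samples the parameter and multiplies by the weight. The width and size are then the suprema of the weighted ones.
2. Suppose $U=\mathbb E\Psi$, and evaluating $\Psi$ with level-$l$ subroutines gives $\Psi_l$ with $|\Psi_l-\Psi|\le W2^{-l}$. Then $Y_0=\Psi_0$ and $Y_l=\Psi_l-\Psi_{l-1}$ have width $3W$.

## 4 Mapping onto the quantum algorithm

Let $U$ consist of $E/b$ and $(Z-Z^0)/a_0$ on $I_j$, with the velocity components of the latter multiplied by $\tau_j$. Then $|U|\le1$. This section shows that

$$U\text{ has a multilevel estimator of width }C\theta\text{ and size }C.\tag{17}$$

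The small width plays the role of the Carleman condition $R<1$. Here it comes from the choice of windows and does not restrict the plasma.

### 4.1 The characteristics

Sample $s'$ uniformly in (8) and evaluate the flow and the field at level $l$. By (7) and (14), the error in $\|\cdot\|_j$ is at most

$$\tau_j^2\,(b2^{-l}+CbLa_l)\le C\theta a_l.$$

Rule 2 gives (17) for the flow components.

### 4.2 The Coulomb integral

Rule 2 does not apply to $\mathcal P$, because $K$ is singular. Passing to backward characteristics does not help, because $f_0$ may be discontinuous. Appendix B establishes the following replacement.

**Lemma 1.** *Let $t\in I_j$, $0\le s\le t$ and $|g|\le Gw$. Suppose that at level $l$ we can evaluate $g$ with error at most $e2^{-l}w$, by values bounded by $Gw$. Then the contribution of the scales $r\le\varrho$ to $\mathcal P_{t,s}[g](x)$ has a multilevel estimator of*

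$$\text{width }\ C(GLa_0+\varrho e)\qquad\text{and size }\ CG.\tag{18}$$

*The same holds for $\mathcal P^0$.*

The whole kernel corresponds to $\varrho=x_{\max}/2$.

### 4.3 The field in the short windows

Write (9) as

$$E(t)=H(t)-\int_{t_{j-1}}^te^{-\nu(t-s)}\mathcal P_{t,s}[g_s]\,ds,\tag{19}$$

where $H$ contains the initial term and the integral over $s<t_{j-1}$.

For the initial term, Lemma 1 applies with $G=Ce^{-\nu t}\le Cb$ and $e=0$. For the integral in $H$, draw $t-s$ from the exponential distribution of rate $\nu/2$, returning zero if $s$ is out of range. The weight is $Ce^{-\nu(t-s)/2}$, and the lemma applies with $G=Ce^{-\gamma s}$ and $e=C\theta b$. The weight times $G$ is at most $Ce^{-\gamma t}\le Cb$. By (14), $H$ has width $C\theta b$ and size $Cb$. This holds in the long window too.

In a short window, sample $s$ uniformly in the last term of (19). The weight is at most $\tau\le\theta$, and the lemma applies with $G=e=Cb$. This term also has width $C\theta b$ and size $Cb$, which proves (17) for $j\le m$.

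### 4.4 The field in the long window

At late times the last term of (19) is not small compared with $E$, because it contains the linear response of the Maxwellian. We invert that response exactly, as in the theory of Landau damping [17]. Define

$$N(t)=H(t)-\int_{t_m}^te^{-\nu(t-s)}\big(\mathcal P_{t,s}-\mathcal P^0_{t,s}\big)[g_s]\,ds.\tag{20}$$

For $k\neq0$, the Fourier coefficient $\hat E_k$ is parallel to $k$, and convolution with $K$ has multiplier $-ik/(k^2+\kappa^2)$. A Gaussian integral gives

$$\widehat{\mathcal P^0_{t,s}[g_s]}_k=\Lambda_k(t-s)\hat E_k(s),\qquad \Lambda_k(u)=c_k\,u\,e^{-k^2u^2/2},\qquad c_k=\frac{k^2}{k^2+\kappa^2}.$$

Let $R_k=\sum_{n\ge1}(-1)^n\Lambda_k^{*n}$, where the convolutions are in time. Solving the Volterra equation given by (19)–(20) yields

$$\hat E_k(t)=\hat N_k(t)+\int_0^{t-t_m}e^{-\nu u}R_k(u)\,\hat N_k(t-u)\,du.\tag{21}$$

Both $E$ and $N$ have zero spatial mean. Appendix C proves the following.

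**Lemma 2.** *For $0\le u\le T_*$, the multiplier $R_k(u)$, $k\ne0$, acts as convolution with a signed measure that can be sampled with $\mathrm{poly}(q)$ gates and weights bounded by $C$.*

By Rule 1, it remains to show that $N$ has width $C\theta b$ and size $Cb$. We have already treated $H$. In the integral in (20), sample $t-s$ exponentially with rate $\nu$, and split the kernel at $\varrho=L^{-4}$.

For the scales $r\le\varrho$, apply Lemma 1 to $\mathcal P$ and $\mathcal P^0$ separately, with $G=e=Cb$. The width is $Cb(La_0+\varrho)\le C\theta b$ and the size is $Cb$.

The remaining kernel $K_>$ has Lipschitz constant $C\varrho^{-d}\le CL^{12}$. Draw $z$ with uniform position and velocity density $w$, and use

$$\Psi=x_{\max}^d\,\big[K_>(x-X_{t,s}z)-K_>(x-X^0_{t,s}z)\big]\,g_s(z)/w(v).$$

Since $|X_{t,s}z-X^0_{t,s}z|\le a_0\le L^{-13}$, the level-$l$ error is at most

$$CL^{12}\,(a_lb+a_0b2^{-l})\le C\theta b2^{-l}.$$

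Also $\Psi_0=0$. Rule 2 completes the proof of (17).

## 5 Convergence and algorithmic errors

Assume Claims $1,\dots,j-1$. We construct circuits $\mathcal A_n$ that return $U$ to error $2^{-n}$ with probability at least $2/3$, for $2^{-n}\ge\varepsilon^2\Gamma^j/(2B)$. The circuit $\mathcal A_0$ returns zero.

Let $W=C\theta$ be the width in (17), and let $i_0$ be the largest integer with $W2^{i_0}\le1/4$. For large $L$ we have $i_0\ge2$. Put $n'=\max(0,n-i_0)$. For $n\geq1$, the circuit $\mathcal A_n$ proceeds as follows.

1. In window $I_j$, its level-$l$ subroutine is the median of $O(n-l)$ runs of $\mathcal A_l$. This fails with probability at most $c\,4^{-(n-l)}$, for a small constant $c$.
2. In earlier windows, it uses the median of $O(L)$ runs of the circuits already constructed, which fails with probability at most $\varepsilon^{10}$. The required accuracies are in range, because $L^{-24i}2^{-l}\ge\varepsilon^2\Gamma^{j-i}$.
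3. For $0\le l\le n'$, it clips $Y_l$ to the range in (16) and estimates its mean by (12). The error is $2^{-n}/8$ for $l=0$ and $2^{-n}/(8(n-l)^2)$ otherwise. Each estimate fails with probability at most $1/(3(n+1))$.
4. It returns the sum of these estimates.

Conditioning each call on its success gives ideal subroutines, to which (16) applies. A real run of $Y_l$ can be coupled to an ideal run so that they agree unless a call fails. For $l\ge1$ and $i=n-l$, clipping therefore bounds the bias by

$$CW2^{-l}\,(c\,4^{-i}+L\varepsilon^{10})\le 2^{-n}/(8i^2).$$

For $l=0$ the bias is at most $CL\varepsilon^{10}\le2^{-n}/8$. The errors add up as follows.

| Source of error | Bound |
|---|---|
| Stopping at level $n'$ | $W2^{-n'}\le2^{-n}/4$ |
| Mean estimation | $2^{-n}(1+\sum_{i\ge2}i^{-2})/8\le2^{-n}/4$ |
| Failed inner calls | $2^{-n}/4$, by the same sum |
| Finite precision (Appendix D) | $2^{-n}/4$ |

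The total is at most $2^{-n}$, and all the mean estimates succeed together with probability at least $2/3$.

## 6 Complexity analysis

### 6.1 Cost of one window

The circuit for $Y_l$ contains a slot for every call it might make, whether or not the sampled times use it. All counts below are thus worst-case counts and hold for inputs in superposition.

Since $p\le2$, the arithmetic and the calls to earlier windows cost at most

$$Q+CL\sum_{i\ge1}Q\Gamma^{j-i}\big(L^{24i}2^l\big)^p\le D\,2^{pl},\qquad D=CQ\Gamma^j/L.$$

Let $\mathcal C_n$ be the cost of $\mathcal A_n$. For $i\ge i_0$ we have $W2^i>1/8$, so (12) uses $O(\theta2^ii^2\log L)$ runs of $Y_{n-i}$. Hence

$$\mathcal C_n\le C\log L\,\Big[D2^n+\theta\sum_{i=i_0}^{n-1}2^ii^3\big(\mathcal C_{n-i}+\mathcal C_{n-i-1}+D2^{p(n-i)}\big)\Big].\tag{22}$$

Set $D'=Q\Gamma^jL^{-1/2}\ge D$, and suppose that $\mathcal C_l\le D'2^{pl}$ for $l<n$. Using $\sum_ii^32^{-\eta i}\le C\eta^{-4}$ and $\theta\eta^{-4}=\log^{-4}L$, we find

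$$\mathcal C_n\le C\log L\,\big(L^{-1/2}+\log^{-4}L\big)\,D'2^{pn}\le D'2^{pn}.$$

An error $2^{-n}$ in $U$ gives an error at most $B2^{-n}$ in the field and the flow. Taking $n=\lceil\log_2(B/a)\rceil$ costs at most $D'(2B/a)^p\le Q\Gamma^ja^{-p}$. This proves Claim $j$.

### 6.2 Extracting the outputs

For the field, take $a=\varepsilon$ in the window containing $T$. Since

$$\Gamma^{m+1}=\exp\big(O(L^{9/10}\log^2L)\big),\qquad \varepsilon^{-\eta}=\exp\big(L^{9/10}\log L\big),$$

we obtain (11).

For moments, put $s=\max(0,T-u)$, with $u$ exponential of rate $\nu$. Let $F_0=f_0$, and $F_s=M$ for $s>0$. Equation (4) gives

$$f(T,z)=\mathbb E\,F_s(Z_{s,T}z),\qquad \langle\varphi\rangle_T=\mathbb E\int\varphi(Z_{T,s}z)F_s(z)\,dz.\tag{23}$$

Compose the window circuits, each at accuracy $2^{-l}\Gamma^{-m-1}$ and failure probability $\varepsilon^{10}$. By (15) and the remark after it, this computes $Z_{T,s}$ to error $2^{-l}$ at cost $Q\Gamma^{O(m)}2^{pl}$.

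In the second formula of (23), sample the position uniformly and the velocity with density proportional to $(1+|v|)^{-d-1}$. By (2), (10) and Rule 2, the resulting estimator has width and size $C$. Stop at $2^{-l}\asymp\varepsilon$, and estimate each clipped mean to error $\varepsilon/(CL)$. The cost is at most

$$Q\Gamma^{O(m)}\sum_l(1+2^{-l}/\varepsilon)\,2^{pl}\le Q\Gamma^{O(m)}\varepsilon^{-p},$$

which is again (11). Time averages are obtained by also sampling the final time. This completes the proof of the theorem.

The algorithm can also produce the output considered in Ref. [1], a state with amplitudes proportional to $f(T,z)$ on a grid. Suppose that $f_0$ is Lipschitz and that the root mean square of these grid values is bounded below. We allow the constants to depend on these two bounds.

The first formula of (23) and Rule 2 give a circuit of cost (11) for an estimate $\tilde f(z)$. Boost its failure probability to $\varepsilon$, and clip it to $[0,f_{\max}]$, where $f_{\max}$ is a constant bounding $f$. Apply it to the uniform superposition of grid points, rotate a flag to amplitude $\tilde f/f_{\max}$, and invert the circuit. The flagged component with clean work space has amplitudes proportional to $\mathbb E\tilde f(z)=f(T,z)+O(\varepsilon)$, and it has constant probability. The grid size enters only through the word length $q$.

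### 6.3 Quantum and classical lower bounds

Estimating the mean of $n$ bits to error $\delta<1/4$, with probability $2/3$, requires $\Omega(\min(n,\delta^{-1}))$ quantum queries [21]. It requires $\Omega(\min(n,\delta^{-2}))$ classical randomized queries [22]. We embed this problem by the usual bump construction for integration [23].

Fix $T$ and $\alpha\in[0,1]$. Divide $[0,1]^d$ into $n=h^{-d}$ cubes with corners $v_i$. Let $\psi\ge0$ be a nonzero smooth bump supported inside the unit cube, and let $e_1$ be the first coordinate vector. For bits $\xi_i$, take

$$f_0=M(v)+c\,h^\alpha\sum_{i=1}^n\xi_i\Big[\psi\Big(\frac{v-v_i-e_1}{h}\Big)-\psi\Big(\frac{v-v_i}{h}\Big)\Big].$$

For a small constant $c$, these data satisfy (2). For $\alpha>0$ they also have uniformly bounded $\alpha$-Hölder norms.

The solution has $\rho=1$, $E=0$ and $f(T)=M+e^{-\nu T}(f_0-M)$. Its total momentum along $e_1$ is a fixed positive multiple of $h^\alpha n^{-1}\sum_i\xi_i$. An input query depends on $O(1)$ bits. An $\varepsilon$-estimate of the momentum therefore gives the mean of the bits to error $\delta\asymp\varepsilon h^{-\alpha}$. Choosing $n\asymp\delta^{-1}$ or $n\asymp\delta^{-2}$ gives

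$$\Omega\big(\varepsilon^{-d/(d+\alpha)}\big)\ \text{quantum queries},\qquad \Omega\big(\varepsilon^{-2d/(d+2\alpha)}\big)\ \text{classical queries}.\tag{24}$$

For bounded data, $\alpha=0$, these are $\Omega(\varepsilon^{-1})$ and $\Omega(\varepsilon^{-2})$. Thus (11) is optimal up to its subpolynomial factor. A polynomial advantage over all classical algorithms persists whenever $\alpha<d/2$. This includes Lipschitz data in (3+3) dimensions, where the classical bound is $\Omega(\varepsilon^{-6/5})$.

## 7 Discussion

Collisions serve only to make the cost uniform in time. If $\nu=0$ and $T$ is fixed, one can set $\gamma=0$, cover $[0,T]$ by short windows and sample all time integrals uniformly. The same proof then gives (11), with $C$ depending on $T$.

For $\nu>0$, the plasma may pass through a strongly nonlinear stage, such as the growth and saturation of a two-stream instability. That stage affects the constant in (11) and leaves the exponent unchanged.

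The result has several limitations.

- **It is asymptotic.** The constants are not optimized, and they deteriorate as $\nu\to0$ or as the amplitude or the box grows. We make no claim of an advantage at practical accuracies.
- **The error is additive.** Relative accuracy for an exponentially decayed perturbation requires a correspondingly small $\varepsilon$.
- **The model is restricted.** The small velocity dependence of $\nu$ allowed in Ref. [1] is not treated. Condition (2) admits beams of any fixed thermal width, but excludes the cold-beam limit. For large data in three dimensions, (5) remains a hypothesis.
- **The separation is a worst-case statement for value oracles.** It comes from the cost of reading rough data. Very smooth data may be handled faster by high-order classical methods. Value access also differs from the state-preparation access of Refs. [1, 5, 6], although it is efficient for data given by explicit formulas.
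- **Memory is not optimized.** We bound the number of qubits only by the number of gates. For a fixed truncated system that meets its smallness condition, Ref. [6] has a much better memory bound and only polylogarithmic overhead on $1/\varepsilon$.

## 8 Conclusion and prospects

The dissipation requirement found in Ref. [1], and relaxed in Refs. [5, 6], is not intrinsic to quantum simulation of the Vlasov equation. Under (2) and (5), and at any positive collision frequency, the continuum problem can be solved with $\varepsilon^{-1-o(1)}$ gates uniformly in time. This exponent is optimal, and it is at most half that of any classical algorithm on the same inputs.

The most useful next steps would be to determine the best dependence on $\nu$ and to reduce the number of qubits. Collision operators that conserve energy would need a different relaxation estimate and a different linear response. The Vlasov–Maxwell system would need a version of Lemma 1 on the backward light cone.

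## Appendix A: Derivation of the relaxation bounds

### A.1 Free energy

Let $\beta_t=\sup_{s\le t}\|E(s)\|_\infty$. In (4), the velocity changes by at most $\beta_t(t-s)$. We have

$$w(v')\le(1+|v-v'|)^{d+3}w(v),\qquad \int\sup_{|v'-v|\le y}w(v')\,dv\le C(1+y)^d.$$

The exponentials in (4) absorb the powers of $t-s$. With constants independent of $E_{\max}$, this gives

$$f\le C,\qquad f\le C(1+\beta_t)^{d+3}w,\qquad \|\rho\|_\infty\le C(1+\beta_t)^d.\tag{25}$$

These bounds justify the integrations below.

Define

$$\mathcal S=\int f\log f,\qquad \mathcal K=\tfrac12\int v^2f,\qquad \mathcal U=\tfrac12\int(\rho-1)(\kappa^2-\Delta)^{-1}(\rho-1),$$

and let $\mathcal S_M,\mathcal K_M$ be the values at $f=M$. Along a characteristic, convexity of $y\log y$ gives

$$\tfrac{d}{dt}(f\log f)\le\nu(M\log M-f\log f).$$

Volume preservation then gives $\dot{\mathcal S}\le\nu(\mathcal S_M-\mathcal S)$.

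With $\mathcal J=\int vf\,dv$, we have $\partial_t\rho=-\nabla\cdot\mathcal J+\nu(1-\rho)$ and

$$\dot{\mathcal K}=\int E\cdot\mathcal J+\nu(\mathcal K_M-\mathcal K),\qquad \dot{\mathcal U}=-\int E\cdot\mathcal J-2\nu\,\mathcal U.$$

Since $f$ and $M$ have equal mass, the free energy is

$$\mathcal F=\int f\log(f/M)+\mathcal U=\mathcal S-\mathcal S_M+\mathcal K-\mathcal K_M+\mathcal U.$$

It therefore satisfies $\dot{\mathcal F}\le-\nu\mathcal F$. Its quadratic part is the Lyapunov function of Ref. [6]. By (2), $\mathcal F(0)\le C$. Pinsker's inequality gives

$$\|\rho-1\|_1\le C\mathcal F(0)^{1/2}e^{-\nu t/2}.$$

As $K\in L^{4/3}$, interpolation with (25) yields

$$\|E(t)\|_\infty\le C\|\rho-1\|_4\le C\mathcal F(0)^{1/8}(1+\beta_t)^{3d/4}e^{-\gamma t}.\tag{26}$$

### A.2 Decay

Under (5), Eq. (26) is the field bound in (6). Integrate $\frac d{dt}(f-M)=-\nu(f-M)-E\cdot\nabla M$ along a characteristic. Since $|\nabla M|\le Cw$ and $w$ changes by a bounded factor, the other bound in (6) follows.

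Thus $\|\rho-1\|_\infty\le Ce^{-\gamma t}$. By (3), scale $r$ contributes at most $Ce^{-\gamma t}\min(r,|x-x'|)$ to $E(t,x)-E(t,x')$. Summing over scales gives (7).

The continuity equation gives $|\partial_t(K_r*\rho)|\le C$. The same summation shows that $E$ is log-Lipschitz in time.

### A.3 When the field is automatically bounded

For $d=1$, the kernel is bounded, so (5) follows from conservation of mass.

For $d=2$, Young's inequality gives $\int v^2f/4\le\int f\log(f/M)+\int Me^{v^2/4}\le C$. Together with $f\le C$, splitting the velocity integral at an optimal radius gives $\rho^2\le C\int v^2f\,dv$. Hence $\|\rho\|_2\le C$. Since $K\in L^{3/2}$,

$$\beta_t\le C\sup_{s\le t}\|\rho(s)\|_3\le C\sup_{s\le t}\|\rho(s)\|_\infty^{1/3}\le C(1+\beta_t)^{2/3}.$$

This bounds $\beta_t$ uniformly in time.

For $d=3$, Eq. (26) and continuity keep $\beta_t\le1$ for all $t$ if $\mathcal F(0)$ is sufficiently small.

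## Appendix B: Derivation of the Coulomb estimator

To prove Lemma 1, we must sample starting points that arrive within distance $r$ of $x$. An approximate backward flow finds such points, but with an unknown density. We add a small random displacement in each window, which makes the density of the whole path known.

### B.1 An exact identity

Cut $[s,t]$ at the window boundaries, as $t=s_0\ge s_1\ge\dots\ge s_J=s$. Let $\Phi_i=Z_{s_i,s_{i-1}}$ be the backward flow in window $I_{j-i+1}$.

Call a scale $r\le\varrho$ *active* at level $l$ if $r\ge16a_l$. Fix an active scale and put $\bar r=\min(r,\tau_j)$. By (14), $\bar r\ge16a_l$. Define

$$\sigma_i=\tfrac12L^{4-4i},\qquad \delta_i=2^{-i-2}.$$

Let $\mathcal B_i$ be the centered box with position half-widths $\sigma_ir$ and velocity half-widths $\sigma_i\bar r/\tau_j$. Every distance bound to which we apply (15) below is at least $\varepsilon^3L^{-O(m)}\ge\varepsilon^4$.

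In coordinates where $\mathcal B_i=[-1,1]^{2d}$, let $\chi_i$ be a product of trapezoids. Each equals one on $[-1+\delta_i,1-\delta_i]$ and falls linearly to zero at $\pm(1+\delta_i)$. Then $0\le\chi_i\le1$, its Lipschitz constant in these coordinates is at most $d/\delta_i$, and $\int\chi_i=\mathrm{vol}\,\mathcal B_i$.

Write $z_i=(x_i,v_i)$. We claim that the scale-$r$ part of $\mathcal P_{t,s}[g](x)$ equals

$$\int_{|x_0-x|\le7r}K_r(x-X_{t,s}z_J)\,g(z_J)\prod_{i=1}^J\frac{\chi_i(z_i-\Phi_iz_{i-1})}{\mathrm{vol}\,\mathcal B_i}\;dz_0\cdots dz_J.\tag{27}$$

Without the restriction on $x_0$, integrate over $z_0,z_1,\dots,z_{J-1}$ in that order. Each integration gives one, because $\Phi_i$ preserves volume. What remains is the required integral.

The restriction removes nothing. On the support of the integrand, $\|z_i-\Phi_iz_{i-1}\|_j\le2\sigma_ir$. By (15) and the remark after it,

$$\|Z_{t,s}z_J-z_0\|_j\le\sum_i\|Z_{t,s_i}z_i-Z_{t,s_i}\Phi_iz_{i-1}\|_j\le\sum_i3L^{2i-2}\cdot2\sigma_ir\le6r.$$

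Also $|x-X_{t,s}z_J|\le r$ there, so $|x_0-x|\le7r$. This proves (27).

### B.2 Sampling

In (27), replace each $\Phi_i$, the function $g$, and each window of the forward flow by an independent level-$l$ call. Let $U_{r,l}$ be the integral of the expected integrand.

The call for $\Phi_i$ has error at most $a_lL^{6-6i}$ in $\|\cdot\|_j$. In the coordinates of $\mathcal B_i$ this is at most

$$2a_lL^{2-2i}/\bar r\le\delta_i.\tag{28}$$

The composed forward flow has error at most $\sum_iL^{2i-2}a_lL^{6-6i}\le2a_l$.

We sample the path as follows. Draw $x_0$ uniformly subject to $|x_0-x|\le7r$, and draw $v_0$ with density $w$. For each $i$, make a fresh level-$l$ call for $\Phi_iz_{i-1}$. Draw $z_i$ uniformly from the box $(1+3\delta_i)\mathcal B_i$ centered on the result.

By (28), this box always contains $\Phi_iz_{i-1}+(1+2\delta_i)\mathcal B_i$. That set contains the support of the $i$-th factor at level $l$, and at level $l-1$ if $r$ is active there. On these supports, the density of the path is therefore exactly

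$$\frac{w(v_0)}{\mathrm{vol}\{|x_0-x|\le7r\}}\prod_i\frac1{(1+3\delta_i)^{2d}\,\mathrm{vol}\,\mathcal B_i},$$

whatever the calls returned.

Evaluate the level-$l$ integrand with new calls and divide by this density. The result $\Psi_{r,l}$ has mean $U_{r,l}$. If $r$ is active at level $l-1$, the same path gives $\Psi_{r,l-1}$ with mean $U_{r,l-1}$. Let $\Psi_r$ denote the corresponding quantity for the exact integrand.

### B.3 Bounds

We have $\prod_i(1+3\delta_i)^{2d}\le C$, independently of $J$. On the supports, $|v_J-v_0|\le C+2\sum_i\sigma_i\le C$, so $w(v_J)\le Cw(v_0)$. The region for $x_0$ has volume at most $Cr^d$. By (3),

$$|\Psi_{r,l}|\le CGr.\tag{29}$$

Now replace the approximate factors by the exact ones, one at a time. By (28), the product of the $\chi_i$ changes by at most

$$\sum_i\frac d{\delta_i}\cdot\frac{2a_lL^{2-2i}}{\bar r}\le\frac{Ca_l}{\bar r}.$$

The kernel changes by at most $Cr^{-d}a_l$, and $g$ changes by at most $e2^{-l}w$. Thus

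$$|\Psi_{r,l}-\Psi_r|\le C\big(Ga_l\,r/\bar r+re2^{-l}\big).\tag{30}$$

There are $O(L)$ active scales, and $\sum_rr/\bar r\le C(L+1/\tau_j)\le CL$. The bounds (30) therefore sum to at most $C(GLa_0+\varrho e)2^{-l}$.

For a scale active at both levels $l$ and $l-1$, use the difference $\Psi_{r,l}-\Psi_{r,l-1}$. For a newly active scale, use $\Psi_{r,l}$. When $l\ge1$, such a scale has $r<32a_l$, so (29) bounds its contribution by $CGa_l$.

The sampler $Y_l$ selects one active scale with probability proportional to its bound, and divides by that probability. If no scale is active it returns zero. It makes $O(1)$ calls per window and satisfies the first two inequalities of (16) with the constants (18).

The means telescope to $\sum_rU_{r,n}$, summed over the scales active at level $n$. Their total error is bounded by (30). For any scale, changing variables by the exact flow bounds its contribution to $\mathcal P$ by $CG\|K_r\|_1\le CGr$. The inactive scales therefore contribute at most $CGa_n$. This gives the third inequality of (16).

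Free streaming has every property of the flow that we used, so the argument also applies to $\mathcal P^0$. Lemma 1 follows.

## Appendix C: Sampling the linear response

We prove Lemma 2. Let $(\omega_1,\dots,\omega_n)$ have the Dirichlet distribution with all parameters equal to two. Then

$$\Lambda_k^{*n}(u)=c_k^n\,\frac{u^{2n-1}}{(2n-1)!}\;\mathbb E\exp\Big(-\tfrac12k^2u^2\sum_i\omega_i^2\Big).\tag{31}$$

**Times $u\le1$.** The expectation in (31) is the multiplier of a random Gaussian displacement. If $\kappa=0$, then $c_k=1$. Otherwise $c_k=1-\mathbb Ee^{-k^2\zeta}$, with $\zeta$ exponential of rate $\kappa^2$. This is the difference of the multipliers of two probability measures.

The series for $R_k$ is thus an explicit signed mixture of Gaussian displacements, with total weight at most $\sum_n2^n/(2n-1)!<3$. It can be sampled term by term, and terms with $n>q$ are negligible.

**Times $u\ge1$.** Use $\sum_i\omega_i^2\ge1/n$ and $k^2u^2/(2n)+2n\ge2|k|_2u$. For $|k|_2\ge3$ this gives

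$$|R_k(u)|\le e^{-2|k|_2u}\,e\sinh(eu)\le2e^{-|k|_2u}.\tag{32}$$

For the remaining nonzero modes we use the conserved quadratic form of the linearized equation, as in Ref. [24]. Consider

$$\partial_uy=-i\,k\cdot v\,\Big(y+\frac{\bar y\,M}{k^2+\kappa^2}\Big),\qquad \bar y=\int y\,dv,\qquad y(0)=\frac{i\,k\cdot v}{|k|_2}M.$$

Differentiation shows that $\int|y|^2/M\,dv+|\bar y|^2/(k^2+\kappa^2)$ is conserved. Its initial value is one. Duhamel's formula gives

$$\bar y+\Lambda_k*\bar y=|k|_2\,\Lambda_k/c_k,$$

so $\bar y=-|k|_2R_k/c_k$. It follows that $|R_k|^2\le c_k\le1$.

Together with (32), this shows that $\sum_{k\ne0}R_k(u)e^{ik\cdot x}$ is bounded by $C$. We sample the displacement uniformly on the torus and use this sum as the weight.

The weight can be evaluated to $q$ bits in $\mathrm{poly}(q)$ time. By (32), only $|k|_2=O(q)$ matter. By (31), each $R_k$ is entire, and it is bounded by $\exp(|u|+k^2|u|^2/2)\le e^{\mathrm{poly}(q)}$ on the disc $|u|\le2T_*$. Cauchy's estimate shows that $\mathrm{poly}(q)$ Taylor terms suffice on $[0,T_*]$. Their coefficients follow recursively from $R_k+\Lambda_k+\Lambda_k*R_k=0$, using $\mathrm{poly}(q)$-bit arithmetic.

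## Appendix D: Finite precision

The samplers were described with real numbers. The kernel $K$ can be evaluated to $q$ bits in polynomial time by Ewald summation. The other functions and distributions are elementary or were treated in Appendix C.

First, discard the tails of the unbounded random draws, each with probability at most $\varepsilon^{10}$. All remaining velocities, inverse box widths, weights and explicit Lipschitz constants are then at most $\varepsilon^{-C}$.

Second, let every subroutine round its arguments to a lattice of spacing $\varepsilon^{C_1}$, keeping times within their window. The field and the flow are Hölder continuous in all their arguments, by Appendix A.2, (8) and (15). For large $C_1$, rounding changes the target by at most $\varepsilon^{10}$. Each subroutine is then defined on real arguments, as Section 3.5 requires.

Third, carry out the random draws and the arithmetic at precision $2^{-q}$, with $C_0$ much larger than $C_1$. Couple each draw to its exact version. Outside an event of probability $O(\varepsilon^9)$, no draw is close enough to a rounding, window or box boundary to change a call or a branch. The two outputs then differ by $O(\varepsilon^9)$.

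Finally, $f_0$ enters each sampler linearly and at one sampled point. Away from the same boundaries, the density of that point and the factor multiplying $f_0$ vary by at most $\varepsilon^{-C}2^{-q}$ across a cell. Replacing $f_0$ by the oracle's cell mean therefore changes the expectation by $O(\varepsilon^9)$.

All samplers are clipped, and there are $O(L)$ levels. These effects therefore total at most $\varepsilon^8\le2^{-n}/4$, as used in Section 5. They do not accumulate through the recursion, because the guarantee of each inner call already includes them.
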